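\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\title[Finite propagation unitary operators on $\mathbb{Z}$]{A short proof of the homotopy decomposition of the space of finite propagation unitary operators on $\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

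\begin{document}

\begin{abstract}
Kato, Kishimoto and Tsutaya showed that the space of finite propagation unitary operators on $\Z$ is, up to homotopy, the product of $\Z\times B\Un(\infty)$ and rational Eilenberg--MacLane spaces. Their proof passes through periodic operators, Serre spectral sequences and the structure of rational H-spaces. In this article, we give a proof which needs none of these. We regard an operator as a sequence of subspaces together with frames, and we deduce both the homotopy groups and the product decomposition from the additivity of the Chern character.
\end{abstract}

\maketitle

\section{Introduction}

One step of a quantum walk on the line is a unitary operator which moves a particle only a bounded distance. Gross, Nesme, Vogts and Werner \cite{GNVW} classified such operators up to deformation by an integer, the index. So the bound on propagation creates topology that is absent from the full unitary group, which is contractible by Kuiper's theorem \cite{Ku}. The whole homotopy type was later found by Kato, Kishimoto and Tsutaya \cite{KKT1}. The purpose of this article is to give a short and self-contained proof of their result.

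Let $\ell^2(\CC)$ be the Hilbert space with orthonormal basis $\{e_i\}_{i\in\Z}$. For $L\ge1$, we write $\UU_L$ for the space, in the norm topology, of unitary operators $U=(U_{ij})$ on $\ell^2(\CC)$ with $U_{ij}=0$ for $|i-j|>L$. The space of finite propagation unitary operators is $\UU=\bigcup_L\UU_L$ with the direct limit topology. Let $S$ be the shift of sequences, $(Sa)_j=a_{j+1}$, let $\ell^\infty(\Z)$ be the group of bounded integer sequences $(a_j)_{j\in\Z}$, and put
\[
  \ell^\infty(\Z)_S=\ell^\infty(\Z)/(1-S)\ell^\infty(\Z).
\]
We first recover the homotopy groups.

\begin{theorem}[{\cite[Theorem 1.1]{KKT1}}]
\label{main 1}
The group $\pi_i(\UU)$ is isomorphic to $\Z$ for even $i$ and to $\ell^\infty(\Z)_S$ for odd $i$.
\end{theorem}

We then prove the main theorem. In it, $\overset{\circ}{\prod}$ stands for the weak product of pointed spaces, that is, the direct limit of the finite partial products.

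\begin{theorem}[{\cite[Theorem 1.2]{KKT1}}]
\label{main 2}
The space $\UU$ is homotopy equivalent to
\[
  \Z\times B\Un(\infty)\times\overset{\circ}{\prod_{n\ge1}}K(\ell^\infty(\Z)_S,2n-1).
\]
\end{theorem}

The proof in \cite{KKT1} first obtains Theorem \ref{main 1} from a factorization into block diagonal operators. It then makes the identity component of $\UU$ the total space of an H-fibration over $B\Un(\infty)$, decomposes the fiber as a rational H-space of infinite type, and constructs a section. The section comes from a separate determination of the homotopy type of the space of periodic operators, by means of Serre spectral sequences. In \cite{KKT2}, the same authors used operator $K$-theory to decompose the unitary group of the uniform Roe algebra of $\Z$. This does not by itself reprove Theorem \ref{main 2}, and the comparison of that group with $\UU$ in \cite[Section 2]{KKT3} relies on Theorem \ref{main 2}.

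Our argument runs as follows. Cut $\Z$ into intervals of length $2L$. An operator of index zero determines a subspace $E_j\subset\CC^{2L}$ at the $j$-th cut, and its columns over the $j$-th interval form a frame of $E_j\oplus E_{j+1}^\perp$. This defines a fiber bundle, and the identity
\[
  \ch_n(E_j\oplus E_{j+1}^\perp)=\ch_n(E_j)-\ch_n(E_{j+1})
\]
shows that its connecting map is $1-S$. Theorem \ref{main 1} follows. The same identity can be evaluated on any cycle, not only on spheres, and then it shows that the Hurewicz map is injective in odd degrees. As $\ell^\infty(\Z)_S$ is divisible, we get maps \emph{from} $\UU$ to the Eilenberg--MacLane factors, and Theorem \ref{main 2} follows. Thus no section and no H-structure is required. In particular, we do not need the results of \cite{KKT1} on (end-)periodic operators, and we do not reprove them.

No result of \cite{GNVW,KKT1,KKT2,KKT3} is assumed, but several ideas are borrowed. The index and the cutting at regular intervals come from \cite{GNVW}. From \cite{KKT1} we take the Arzel\`a--Ascoli argument of Lemma \ref{sequences}, the observation that $\ell^\infty(\Z)_S$ is a $\Q$-vector space, and the use of a map to $B\Un(\infty)$, which we write in the manner of Segal and Wilson \cite{SW}. Our space $\X_L$ corresponds under $U\mapsto U^*$ to the space $\mathcal{W}_L$ of \cite{KKT1}, and our bundle is a non-periodic version of the one in \cite[Section 4.2]{KKT1}. Its exact sequence has the shape of the Pimsner--Voiculescu sequence in \cite{KKT2}. The injectivity of the Hurewicz map is suggested by the Cartan--Serre theorem on H-spaces \cite[Appendix]{MM}, although we prove it directly. Obtaining Eilenberg--MacLane factors from a split Hurewicz map is a classical device, usually attributed to J.~C.~Moore.

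\section{Index theory}

In this section, we express propagation and the index of \cite{GNVW} in terms of a flag of subspaces, and we reduce the problem to operators of index zero.

Let $F_k\subset\ell^2(\CC)$ be the closed span of the $e_i$ with $i\ge k$. For a unitary operator $U$, consider the condition
\begin{equation}
\label{flag}
  F_{k+L}\subset UF_k\subset F_{k-L}.
\end{equation}
The second inclusion says that $U_{ij}=0$ for $j\ge k$ and $i<k-L$. The first is equivalent to $U^*F_{k+L}\subset F_k$, and says that $U_{ij}=0$ for $j<k$ and $i\ge k+L$. Hence $U\in\UU_L$ if and only if \eqref{flag} holds for all $k\in\Z$.

\begin{definition}
For $U\in\UU$, choose $k$ and $m$ with $F_m\subset UF_k$, and set
\[
  \ind(U)=\dim(UF_k/F_m)-(m-k).
\]
We write $\UU^0$ for the subspace of $\UU$ on which $\ind$ vanishes.
\end{definition}

Raising $m$ by one, or lowering $k$ by one, adds one to both terms. So the index is independent of the choice.

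\begin{lemma}
\label{index}
The subspace $\UU^0$ is open and closed in $\UU$, and $\UU$ is homeomorphic to $\Z\times\UU^0$.
\end{lemma}

\begin{proof}
Let $P_k$ be the orthogonal projection onto $F_k$. For $U\in\UU_L$, the number $\ind(U)+L$ is the rank of the projection $UP_0U^*-P_L$, which is norm continuous in $U$. So $\ind\colon\UU\to\Z$ is continuous. Right multiplication by $S^{\pm1}$ maps $\UU_L$ continuously to $\UU_{L+1}$, hence is a homeomorphism of $\UU$. Since $SF_k=F_{k-1}$, we have $\ind(US)=\ind(U)+1$. Thus $(m,U)\mapsto US^m$ is a homeomorphism $\Z\times\UU^0\to\UU$.
\end{proof}

\section{Homotopy groups of $\UU$}

In this section, we exhaust $\UU^0$ by spaces $\X_L$, each of which is a frame bundle over a space of sequences, and we prove Theorem \ref{main 1}. Homology is singular homology with integer coefficients, and $h$ denotes the Hurewicz map.

\subsection{The abelian group $\ell^\infty(\Z)_S$}

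We need two properties of this group. Both are evident after passing to partial sums, a description familiar from the uniformly finite homology of Block and Weinberger \cite{BW}.

\begin{lemma}
\label{group}
The group $\ell^\infty(\Z)_S$ is a $\Q$-vector space, and the map $\sigma(a)=(a_{2j}+a_{2j+1})_j$ induces an automorphism of it.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of integer sequences $f$ for which $(1-S)f$ is bounded. The map $1-S\colon\Lambda\to\ell^\infty(\Z)$ is onto and its kernel consists of the constant sequences, so it induces an isomorphism
\[
  \Lambda/\ell^\infty(\Z)\cong\ell^\infty(\Z)_S.
\]
Multiplication by $m\ge1$ is bijective on the left side, because $f-m\lfloor f/m\rfloor$ is bounded, and $mf$ is bounded only if $f$ is. The map $\sigma$ corresponds to $f\mapsto(f_{2j})_j$. This maps $\Lambda$ onto itself, and $f\in\Lambda$ is bounded if and only if $(f_{2j})_j$ is.
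\end{proof}

\subsection{Spaces of sequences}

For a metric space $M$, let $\ell^\infty(M)$ be the space of bounded $\Z$-indexed sequences in $M$ with the supremum metric, and let $\pr_j\colon\ell^\infty(M)\to M$ be the $j$-th coordinate. Base points of $\ell^\infty(M)$ will be constant sequences.

\begin{lemma}
\label{sequences}
Let $M$ be a compact connected smooth submanifold, without boundary, of a finite dimensional normed space $N$.
\begin{enumerate}
\item $\ell^\infty(M)$ is a retract of an open subset of the Banach space $\ell^\infty(N)$.
\item Every (based) map from a finite complex $K$ to $\ell^\infty(M)$ is (based) homotopic to a map having only finitely many distinct coordinates.
\item $\ell^\infty(M)$ is path-connected, and the maps $\pr_j$ identify $\pi_i(\ell^\infty(M))$ with the group of those sequences in $\pi_i(M)$ which take finitely many values.
\end{enumerate}
\end{lemma}

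\begin{proof}
For small $\epsilon>0$, there is a retraction $r$ of the closed $\epsilon$-neighborhood of $M$ onto $M$. It is uniformly continuous, so applying it to each coordinate proves (1).

The coordinates $f_j$ of a map $f\colon K\to\ell^\infty(M)$ are equicontinuous. By the Arzel\`a--Ascoli theorem, there is a finite subset of $\{f_j\}_j$ such that each $f_j$ is uniformly within $\epsilon/2$ of a member $g_j$ of this subset. The homotopy $(r((1-t)f_j+tg_j))_j$ proves (2).

Conversely, a sequence of maps or homotopies into $M$ with finitely many distinct terms is continuous as a map into $\ell^\infty(M)$. By (2), each element of $\pi_i(\ell^\infty(M))$ gives a sequence with finitely many values. Every such sequence is realized by choosing one representative for each value. If the sequence is trivial, we apply (2) and choose one null-homotopy for each of the finitely many distinct coordinates. The same argument with $K$ a point gives path-connectedness.
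\end{proof}

Let $G_L$ be the Grassmannian of $L$-planes in $\CC^{2L}$, and let $\gamma$ be its tautological bundle. We identify a subspace with its orthogonal projection. Let $V_L$ be the Stiefel manifold of linear isometries $\CC^{2L}\to\CC^{4L}$. Lemma \ref{sequences} applies to $G_L$, $V_L$ and $\Un(2L)$ with the operator norm. We use Bott periodicity and the stable ranges in the following standard form \cite{B,Hus}, where $1\le n\le L$.
\begin{enumerate}
\item[(B1)] $V_L$ is $4L$-connected, $\pi_{2n}(\Un(2L))=0$ and $\pi_{2n-1}(\Un(2L))\cong\Z$. The inclusion $\Un(2L)\to\Un(4L)$ is an isomorphism on $\pi_{2n-1}$.
\item[(B2)] $\pi_{2n-1}(G_L)=0$, and evaluation of the Chern character class $\ch_n(\gamma)\in H^{2n}(G_L;\R)$ is an isomorphism $\pi_{2n}(G_L)\to\Z$.
\item[(B3)] $B\Un(\infty)$ is the direct limit of the $G_L$ under $E\mapsto0\oplus E\oplus\CC$, and $G_L\to B\Un(\infty)$ is an isomorphism on $\pi_i$ for $i\le2L$.
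\end{enumerate}

Consider the continuous maps
\begin{alignat*}{2}
  \rho&\colon\ell^\infty(V_L)\to\ell^\infty(G_{2L}),&\qquad\rho(u)_j&=\operatorname{Im}u_j,\\
  \phi&\colon\ell^\infty(G_L)\to\ell^\infty(G_{2L}),&\phi(E)_j&=E_j\oplus E_{j+1}^\perp\subset\CC^{2L}\oplus\CC^{2L}.
\end{alignat*}

\begin{lemma}
\label{bundle}
The map $\rho$ is a fiber bundle with fiber $\ell^\infty(\Un(2L))$.
\end{lemma}

\begin{proof}
For $P,Q\in G_{2L}$ with $\|P-Q\|\le1/2$, the matrix
\[
  T=QP+(1-Q)(1-P)=1+(Q-P)(2P-1)
\]
is invertible and satisfies $TP=QT$. Then $T^*T$ commutes with $P$, so the unitary matrix $R(Q,P)=T(T^*T)^{-1/2}$ carries the subspace $P$ onto $Q$. We have $R(P,P)=1$, and $R$ is uniformly continuous since its domain is compact. We may therefore apply $R$ coordinatewise to sequences. Then $(Q,u)\mapsto R(Q,P)u$, for $u\in\rho^{-1}(P)$, trivializes $\rho$ over the open ball of radius $1/2$ about any $P\in\ell^\infty(G_{2L})$. A choice of one point of $\rho^{-1}(P)$ identifies it isometrically with $\ell^\infty(\Un(2L))$.
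\end{proof}

\begin{lemma}
\label{chern}
For $1\le n\le L$, the formula $c(z)_j=\langle\ch_n(\gamma),(\pr_j)_*z\rangle$ defines a homomorphism
\[
  c\colon H_{2n}(\ell^\infty(G_L))\to\ell^\infty(\R).
\]
The composite $c\circ h$ maps $\pi_{2n}(\ell^\infty(G_L))$ isomorphically onto $\ell^\infty(\Z)$, and
\[
  c\circ\phi_*=(1-S)\circ c.
\]
\end{lemma}

\begin{proof}
Every homology class $z$ is the image of a class of a finite complex, so $c(z)$ takes finitely many values by Lemma \ref{sequences} (2). The claim on $c\circ h$ follows from Lemma \ref{sequences} (3) and (B2). Finally, the pullback of $\gamma$ by $\pr_j\circ\phi$ is $\pr_j^*\gamma\oplus\pr_{j+1}^*\gamma^\perp$, and $\ch_n(\gamma^\perp)=-\ch_n(\gamma)$ because $\gamma\oplus\gamma^\perp$ is trivial.
\end{proof}

\subsection{The space $\X_L$}

We now impose \eqref{flag} only at the multiples of $2L$.

\begin{definition}
Let $\X_L$ be the space, in the norm topology, of those $U\in\UU^0$ which satisfy \eqref{flag} for all $k\in2L\Z$.
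\end{definition}

Suppose that a unitary operator $U$ satisfies \eqref{flag} at all multiples of $2L$. For $2jL\le k<(2j+2)L$, we get
\[
  F_{k+3L}\subset F_{(2j+3)L}\subset UF_{(2j+2)L}\subset UF_k\subset UF_{2jL}\subset F_{(2j-1)L}\subset F_{k-3L},
\]
so $U\in\UU_{3L}$. In particular, $\UU^0\cap\UU_L\subset\X_L\subset\UU^0\cap\UU_{3L}$. Also $\X_L$ is a subspace of $\X_{2L}$, and it is closed since it is defined by the vanishing of matrix entries. Therefore
\begin{equation}
\label{limit}
  \UU^0=\varinjlim\,(\X_1\subset\X_2\subset\X_4\subset\cdots)
\end{equation}
as a topological space. In a direct limit of a sequence of closed inclusions of metric spaces, each compact set lies in a finite stage. So homotopy groups and homology commute with this limit.

Define the $2L$-dimensional spaces
\[
  B_j=F_{2jL}\ominus F_{(2j+2)L}\qquad\text{and}\qquad W_j=F_{(2j-1)L}\ominus F_{(2j+1)L},
\]
where $\ominus$ denotes the orthogonal complement. Thus $B_j$ lies between two consecutive cuts, and $W_j$ is centered at a cut. We identify each of them with $\CC^{2L}$ by listing its basis vectors $e_i$ in increasing order. For $U\in\X_L$, the condition \eqref{flag} says that
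\begin{equation}
\label{E}
  UF_{2jL}=E_j\oplus F_{(2j+1)L}
\end{equation}
for a unique subspace $E_j\subset W_j$, and $\dim E_j=L$ because $\ind(U)=0$. Comparing \eqref{E} for $j$ and $j+1$, we find
\[
  UB_j=UF_{2jL}\ominus UF_{(2j+2)L}=E_j\oplus E_{j+1}^\perp\subset W_j\oplus W_{j+1}=\CC^{4L}.
\]
Hence $q(U)=(E_j)_j$ and $v(U)=(U|_{B_j})_j$ define a commutative square
\begin{equation}
\label{square}
\vcenter{\xymatrix{
  \X_L\ar[r]^-{v}\ar[d]_{q}&\ell^\infty(V_L)\ar[d]^{\rho}\\
  \ell^\infty(G_L)\ar[r]^-{\phi}&\ell^\infty(G_{2L}).
}}
\end{equation}

\begin{proposition}
\label{pullback}
The square \eqref{square} is a pullback of topological spaces.
\end{proposition}

\begin{proof}
Suppose $\phi(E)=\rho(u)$. We have orthogonal decompositions
\[
  \ell^2(\CC)=\bigoplus_jB_j=\bigoplus_jW_j=\bigoplus_j(E_j\oplus E_{j+1}^\perp),
\]
so there is a unique unitary operator $U$ with $U|_{B_j}=u_j$ for all $j$. Summing $UB_i=E_i\oplus E_{i+1}^\perp$ over $i\ge j$ gives \eqref{E}. Thus $U\in\X_L$ and $q(U)=E$, and $(q,v)$ is a bijection onto the pullback. It is a homeomorphism because
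\[
  \|E_j-E_j'\|\le2\|U-U'\|\quad\text{and}\quad\sup_j\|u_j-u_j'\|\le\|U-U'\|\le2\sup_j\|u_j-u_j'\|.
\]
For the last inequality, treat even and odd $j$ separately: the spaces $W_j\oplus W_{j+1}$ with $j$ of a fixed parity are mutually orthogonal.
\end{proof}

We take the identity operator and its images in \eqref{square} as base points. By Lemma \ref{bundle} and Proposition \ref{pullback}, the map $q$ is a fiber bundle. Its fiber over the base point is the group
\[
  \D_L=\ell^\infty(\Un(2L))
\]
of unitary operators preserving every $B_j$, and $v$ identifies it with the fiber of $\rho$.

\subsection{The connecting map}

Both theorems will be read off from the following diagram.

\begin{proposition}
\label{key}
For $1\le n\le L$, there is a commutative diagram
\[
\xymatrix{
  \pi_{2n}(\X_L,\D_L)\ar[r]^-{h}\ar[d]_{\partial}&H_{2n}(\X_L,\D_L)\ar[r]^-{\beta}\ar[d]_{\partial}&\ell^\infty(\R)\ar[d]^{1-S}\\
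  \pi_{2n-1}(\D_L)\ar[r]^-{h}&H_{2n-1}(\D_L)\ar[r]^-{\omega}&\ell^\infty(\R)
}
\]
in which the composite of each row is an isomorphism onto $\ell^\infty(\Z)$. The bottom composite applies one fixed isomorphism $\pi_{2n-1}(\Un(2L))\cong\Z$ to each coordinate.
\end{proposition}

\begin{proof}
By (B1) and Lemma \ref{sequences} (3), the space $\ell^\infty(V_L)$ is $4L$-connected. So the boundary map $\partial_V$ of the pair $(\ell^\infty(V_L),\D_L)$ is an isomorphism from degree $2n$ to degree $2n-1$, both in homotopy and in homology. Regard $q$ and $\rho$ as maps of pairs which send $\D_L$ to the base point, and put
\[
  \beta=c\circ q_*\qquad\text{and}\qquad\omega=c\circ\rho_*\circ\partial_V^{-1}.
\]
The left square commutes by the naturality of $h$. The right square commutes since, by Lemma \ref{chern},
\[
  \omega\circ\partial=c\circ\rho_*\circ v_*=c\circ\phi_*\circ q_*=(1-S)\circ\beta.
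\]
As $q$ and $\rho$ are fiber bundles, these maps of pairs are isomorphisms on $\pi_{2n}$. Hence $\beta\circ h$ and $\omega\circ h$ are isomorphisms onto $\ell^\infty(\Z)$, again by Lemma \ref{chern}. By naturality under $\pr_j$, the map $\omega\circ h$ is given in each coordinate by $\pi_{2n-1}(\Un(2L))\cong\pi_{2n}(G_{2L})\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
The base and the fiber of $q$ are path-connected, so $\UU^0$ is path-connected by \eqref{limit}. By Lemma \ref{index}, we get $\pi_0(\UU)\cong\Z$, and it remains to treat $\UU^0$.

Let $1\le n\le L$. By (B1), (B2) and Lemma \ref{sequences} (3), the groups $\pi_{2n}(\D_L)$ and $\pi_{2n-1}(\ell^\infty(G_L))$ vanish. So Proposition \ref{key} turns the homotopy exact sequence of $q$ into
\begin{equation}
\label{exact}
  0\to\pi_{2n}(\X_L)\xrightarrow{q_*}\ell^\infty(\Z)\xrightarrow{1-S}\ell^\infty(\Z)\to\pi_{2n-1}(\X_L)\to0.
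\end{equation}

The kernel of $1-S$ consists of the constant sequences, so $\pr_0\circ q\colon\X_L\to G_L$ is an isomorphism on $\pi_{2n}$. By \eqref{E}, passing from $L$ to $2L$ replaces $E_0$ with $0\oplus E_0\oplus\CC^L$. These maps therefore define a map
\begin{equation}
\label{p}
  p\colon\UU^0\to B\Un(\infty),
\end{equation}
which is an isomorphism on all even homotopy groups by \eqref{limit} and (B3).

By \eqref{exact}, we also have $\pi_{2n-1}(\X_L)\cong\ell^\infty(\Z)_S$. The inclusion $\X_L\to\X_{2L}$ restricts to the map $\D_L\to\D_{2L}$ given by $(A_j)_j\mapsto(A_{2j}\oplus A_{2j+1})_j$. The two block inclusions $\Un(2L)\to\Un(4L)$ are conjugate in a connected group, so they induce the same map on $\pi_{2n-1}$, an isomorphism by (B1). Hence $\D_L\to\D_{2L}$ induces $\pm\sigma$ on $\ell^\infty(\Z)$. By Lemma \ref{group}, the map $\pi_{2n-1}(\X_L)\to\pi_{2n-1}(\X_{2L})$ is an isomorphism, and \eqref{limit} gives $\pi_{2n-1}(\UU^0)\cong\ell^\infty(\Z)_S$.
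\end{proof}

\section{Proof of Theorem \ref{main 2}}

The map $p$ accounts for the even homotopy groups. In this section, we construct maps which account for the odd ones, check that the Whitehead theorem applies, and assemble the equivalence.

\subsection{Maps to Eilenberg--MacLane spaces}

We return to Proposition \ref{key} and use its middle column.

\begin{proposition}
\label{EM}
For each $n\ge1$, some map $\theta_n\colon\UU^0\to K(\ell^\infty(\Z)_S,2n-1)$ is an isomorphism on $\pi_{2n-1}$.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}
\label{hurewicz}
The Hurewicz map $h\colon\pi_{2n-1}(\UU^0)\to H_{2n-1}(\UU^0)$ is injective.
\end{lemma}

\begin{proof}
By \eqref{limit}, it suffices to prove this for $\X_L$ with $L\ge n$. Let $x\in\pi_{2n-1}(\X_L)$ satisfy $h(x)=0$. By \eqref{exact}, it is the image of some $a\in\pi_{2n-1}(\D_L)=\ell^\infty(\Z)$. The homology exact sequence of the pair gives $z\in H_{2n}(\X_L,\D_L)$ with $\partial z=h(a)$. By Proposition \ref{key}, we get $a=(1-S)b$ for the bounded real sequence $b=\beta(z)$. The differences $b_j-b_{j+1}=a_j$ are integers, so $b'=(b_j-b_0)_j$ lies in $\ell^\infty(\Z)$. Since $a=(1-S)b'$, we conclude from \eqref{exact} that $x=0$.
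\end{proof}

We say that a space has \emph{CW type} if it is homotopy equivalent to a CW complex. We use the following standard facts, where ANR means an absolute neighborhood retract for metric spaces; see \cite{FP,Hu,M}.
\begin{enumerate}
\item[(C1)] A retract of an open subset of a Banach space is an ANR, and every ANR has CW type.
\item[(C2)] A closed inclusion of one ANR into another is a cofibration.
\item[(C3)] CW type is preserved by finite products and by direct limits of sequences of closed cofibrations.
\end{enumerate}

\begin{lemma}
\label{CW}
The space $\UU^0$ has CW type.
\end{lemma}

\begin{proof}
Consider the open subset of $\ell^\infty(G_L)\times\ell^\infty(V_L)$ consisting of the pairs $(E,u)$ for which the distance from $\phi(E)$ to $\rho(u)$ is less than $1/2$. With $R$ as in the proof of Lemma \ref{bundle}, the map
\[
  (E,u)\mapsto\bigl(E,\,R(\phi(E),\rho(u))\,u\bigr)
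\]
retracts this subset onto the pullback $\X_L$. So $\X_L$ is an ANR by Lemma \ref{sequences} (1) and (C1). Now apply (C1)--(C3) to \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{EM}]
By Lemma \ref{group}, the group $\ell^\infty(\Z)_S$ is divisible, hence an injective $\Z$-module. So by Lemma \ref{hurewicz}, the isomorphism $\pi_{2n-1}(\UU^0)\cong\ell^\infty(\Z)_S$ extends along $h$ to a homomorphism $\lambda\colon H_{2n-1}(\UU^0)\to\ell^\infty(\Z)_S$. By the universal coefficient theorem, $\lambda$ is the evaluation of a class in $H^{2n-1}(\UU^0;\ell^\infty(\Z)_S)$. By Lemma \ref{CW}, this class is represented by a map $\theta_n$, and $\theta_n$ induces the isomorphism $\lambda\circ h$ on $\pi_{2n-1}$.
\end{proof}

\subsection{The homotopy equivalence}

It remains to combine $p$ with the maps $\theta_n$.

\begin{proof}[Proof of Theorem \ref{main 2}]
Write $K_n=K(\ell^\infty(\Z)_S,2n-1)$, a CW complex based at a vertex, and consider
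\[
  \UU^0\xrightarrow{(p,\theta_1,\theta_2,\ldots)}B\Un(\infty)\times\prod_{n\ge1}K_n\longleftarrow B\Un(\infty)\times\overset{\circ}{\prod_{n\ge1}}K_n,
\]
where $p$ is the map \eqref{p} and the right map is the inclusion. In the middle space, only $B\Un(\infty)$ contributes to $\pi_{2n}$, and only $K_n$ contributes to $\pi_{2n-1}$. So both maps are weak homotopy equivalences. Since $\UU^0$ has CW type, the left map lifts through the right one up to homotopy. The lift is a weak homotopy equivalence whose target has CW type by (C3), so it is a homotopy equivalence by the Whitehead theorem. Together with the homeomorphism $\UU\cong\Z\times\UU^0$ of Lemma \ref{index}, this proves the theorem.
\end{proof}

\begin{thebibliography}{GNVW}

\bibitem[BW]{BW} J. Block and S. Weinberger, Aperiodic tilings, positive scalar curvature, and amenability of spaces, \emph{J. Amer. Math. Soc.} \textbf{5} (1992), 907--918.

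\bibitem[B]{B} R. Bott, The stable homotopy of the classical groups, \emph{Ann. of Math.} \textbf{70} (1959), 313--337.

\bibitem[FP]{FP} R. Fritsch and R. A. Piccinini, \emph{Cellular Structures in Topology}, Cambridge University Press, 1990.

\bibitem[GNVW]{GNVW} D. Gross, V. Nesme, H. Vogts and R. F. Werner, Index theory of one dimensional quantum walks and cellular automata, \emph{Comm. Math. Phys.} \textbf{310} (2012), 419--454.

\bibitem[Hu]{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.

\bibitem[Hus]{Hus} D. Husemoller, \emph{Fibre Bundles}, third edition, Springer, 1994.

\bibitem[KKT1]{KKT1} T. Kato, D. Kishimoto and M. Tsutaya, Homotopy type of the space of finite propagation unitary operators on $\Z$, arXiv:2007.06787.

\bibitem[KKT2]{KKT2} T. Kato, D. Kishimoto and M. Tsutaya, Homotopy type of the unitary group of the uniform Roe algebra on $\Z^n$, arXiv:2102.00606.

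\bibitem[KKT3]{KKT3} T. Kato, D. Kishimoto and M. Tsutaya, Hilbert bundles with ends, arXiv:2105.02981.

\bibitem[Ku]{Ku} N. H. Kuiper, The homotopy type of the unitary group of Hilbert space, \emph{Topology} \textbf{3} (1965), 19--30.

\bibitem[M]{M} J. Milnor, On spaces having the homotopy type of a CW-complex, \emph{Trans. Amer. Math. Soc.} \textbf{90} (1959), 272--280.

\bibitem[MM]{MM} J. Milnor and J. C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} \textbf{81} (1965), 211--264.

\bibitem[SW]{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{61} (1985), 5--65.

\end{thebibliography}

\end{document}
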